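\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{colonequals}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calB}{\mathcal B}
\newcommand{\al}{\textup{al}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\Ebar}{\overline{E}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\defi}{\textsf}

\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Aut}{Aut}
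\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\setcounter{tocdepth}{1}

\title[The inverse Galois problem by degree]{The inverse Galois problem by degree: realizing every transitive group in a positive proportion of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for a positive proportion of the integers $d$, every transitive permutation group of degree $d$ is a Galois group over the rationals, and indeed over every number field. For $(e^{-\gamma}+o(1))\,x/\log\log\log x$ of the degrees $d \leq x$, we prove further that every transitive group of degree $d$ is the Galois group of a regular extension of $\Q(T)$. The groups concerned are nonsplit extensions built from cyclic and alternating groups. We reduce their realization to split embedding problems and a single corestriction problem, which we solve using an explicit rational function and Poitou--Tate duality.
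\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and first results}

The Inverse Galois Problem (IGP) \cite{Serre,MM} is often organized by degree. Say that the IGP \defi{holds in degree $d$} if each transitive subgroup of $S_d$ is the Galois group, in its action on the roots, of some polynomial of degree $d$ over $\Q$. The full problem is the assertion that this is so for all $d$.

Progress in this ordering has come one degree at a time \cite{KM}. Degree $17$ was completed by van Bommel--Costa--Elkies--Keller--Schiavone--Voight \cite{17T7}, who obtained $\PSL_2(\F_{16}) \rtimes C_2$ from a Hilbert modular form. Degree $23$ was completed by Huang--Jackson--Lee--Poonen--Pries--Zhang \cite{M23}, who realized $M_{23}$ and who report that the groups of degree $24$ have now all been realized as well. Classical theorems also settle most prime degrees. We know of no earlier result that covers a set of degrees of positive density, and our purpose is to give one.

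Call a primitive permutation group \defi{standard} if it is a subgroup of $\AGL_1(\F_r)$ of prime degree $r$, or if it contains the alternating group of its degree. An integer is \defi{exceptional} if it is the degree of a primitive group that is not standard. An integer $d \geq 1$ is \defi{admissible} if it is squarefree, is not divisible by $5$, and has no exceptional divisor. Divisors of admissible integers are admissible. By the tables of primitive groups \cite[Appendix~B]{DM}, the smallest composite examples are $58$, $86$, and $87$.

\begin{theorem} \label{thm:main}
If $d$ is admissible, then every transitive subgroup of $S_d$ is a Galois group over every number field. The admissible integers have positive lower density. In particular, the IGP holds in a positive proportion of all degrees.
\end{theorem}

More precisely, among the integers with no prime factor up to $z$, the proportion that are not admissible is $O(z^{-1/2})$ (Proposition~\ref{prop:density}).

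On a set of degrees that only just fails to have positive density, we solve the stronger regular form of the problem. Write $\varphi$ for Euler's function and $\gamma$ for Euler's constant.

\begin{theorem} \label{thm:regular}
If $d$ is admissible and $\gcd(d,\varphi(d))=1$, then every transitive subgroup of $S_d$ is the Galois group of an extension of $\Q(T)$ that is regular over $\Q$. The number of such $d \leq x$ is
\[
(e^{-\gamma}+o(1))\,\frac{x}{\log\log\log x}.
\]
\end{theorem}

These theorems realize no new simple group, since admissibility is designed to keep the groups of Lie type out. In particular, the general realization of the groups $\PSL_2(\F_q)\rtimes C_m$ considered in \cite{17T7} is not settled here. The content of the theorems is that all of the extension problems arising in these degrees can be solved, however many prime factors $d$ has.

\subsection{Overview}

There are two classical ways to build a Galois extension in layers. Shafarevich proved that split embedding problems with nilpotent kernel over number fields have proper solutions, and a Frattini argument then yields every solvable group \cite[\S\,9.6]{NSW}. The regular analogue, with abelian kernels, yields the semiabelian groups; see Dentzer \cite{Dentzer}. Matzat's theory of GAR-realizations \cite[Chapter~IV]{MM} handles kernels that are powers of an alternating group $A_m$ with $m \neq 6$. We use the ideas behind both. For solvable groups much more is now known, by work of Harpaz--Wittenberg \cite{HW} and Demeio \cite{Demeio}, which we will not need.

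Neither classical method applies to a layer that lies in the Frattini subgroup and on which an alternating group acts nontrivially, and nonsplit extensions of this general kind do arise here (Example~\ref{exm:nonsplit}). Our argument is an induction on the degree in which the solvable part already traversed is kept as a coefficient group. In outline:
\begin{enumerate}[1.]
\item Using split embedding problems, reduce to the case where this solvable part lies in the Frattini subgroup.
\item If the next layer is abelian, absorb it into the coefficients.
\item If the next layer is a power of $A_m$, show that the remaining obstruction asks only that one class in $H^1$ be a corestriction from an extension of degree $m$.
\item Choose that extension with a prescribed discriminant and with an unramified place above all but finitely many prescribed places. The obstruction then vanishes locally, and duality makes it vanish globally.
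\end{enumerate}
The classification of finite simple groups enters only in counting admissible integers, chiefly through a theorem of Cameron--Neumann--Teague \cite{CNT}.

\subsection{Structure of the article}

The group theory occupies \S\,\ref{sec:groups}. In \S\,\ref{sec:embedding} we solve the embedding problems attached to an alternating layer. In \S\,\ref{sec:IGP} we run the induction and count the degrees.

\section{Groups of admissible degree} \label{sec:groups}

In this section we show how to lower the degree. The main result is Proposition~\ref{prop:alternating}.

\subsection{Group theory setup}

A \defi{triple} $(G,G_0,G_1)$ consists of a finite group $G$ and subgroups $G_1 \trianglelefteq G_0 \leq G$ such that $\bigcap_{g \in G} gG_1g^{-1}=1$ and $C \colonequals G_0/G_1$ is solvable. Its \defi{degree} is $d \colonequals [G:G_0]$, and $C$ is its \defi{coefficient group}. We write $\Omega \colonequals G/G_0$, with base point $\omega$. Let $K$ be the kernel of the action of $G$ on $\Omega$, and let $H \colonequals G/K$. For coset representatives $g_1,\dots,g_d$, the map
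\begin{equation} \label{eqn:Kembeds}
K \to C^d, \qquad x \mapsto (g_i^{-1}xg_i\,G_1)_i
\end{equation}
is an injective homomorphism, so $K$ is solvable.

A triple of admissible degree $d$ is
\begin{itemize}
\item \defi{good} if $\#[C,C]$ is prime to $d$;
\item \defi{very good} if $\#C$ and $\varphi(d)$ are prime to $d$ and the Sylow subgroups of $C$ are abelian.
\end{itemize}
A transitive group with point stabilizer $G_0$ gives a triple with $G_1=G_0$ and $C=1$.

Write $\Phi(G)$ for the Frattini subgroup. We use a theorem of Gasch\"utz \cite[III.3.5]{Huppert}: if $N \trianglelefteq G$ and $N/(N \cap \Phi(G))$ is nilpotent, then $N$ is nilpotent.

\begin{lemma} \label{lem:supplement}
Let $(G,G_0,G_1)$ be a good triple of degree $d$ with $K \not\leq \Phi(G)$. Then $G$ is a quotient of a group $N \rtimes U$, where $N$ is nilpotent and $U$ is a proper subgroup of $G$ belonging to a good triple of degree $d$. If the given triple is very good, then so is the new one, and $N$ is abelian.
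\end{lemma}

\begin{proof}
Choose $N \leq K$ such that $N/(K \cap \Phi(G))$ is a minimal normal subgroup of $G/(K \cap \Phi(G))$. This quotient is abelian, so $N$ is nilpotent. Some maximal subgroup $U$ of $G$ does not contain $N$, and then $G=NU$ is a quotient of $N \rtimes U$.

Since $G=UG_0$, every conjugate of $G_1$ in $G$ is a conjugate by an element of $U$. Thus $(U,U \cap G_0,U \cap G_1)$ is a triple of degree $d$, and its coefficient group is a subgroup of $C$. If $C$ has abelian Sylow subgroups, then so does the nilpotent group $N$ by \eqref{eqn:Kembeds}, and $N$ is abelian.
\end{proof}

We also record a cohomological calculation. Let $X$ be the natural set of $A_m$. For a finite abelian group $U$ with trivial action, put $Q(U) \colonequals U^X/U$, the functions modulo the constants.

\begin{lemma} \label{lem:cohomology}
Let $m \geq 9$. Then $H^i(A_m,Q(U))=0$ for $i=0,1$. If $\#U$ is prime to $m$, the same holds for $i=2$.
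\end{lemma}

\begin{proof}
By Shapiro's lemma, the map $H^i(A_m,U) \to H^i(A_m,U^X)$ is restriction to $A_{m-1}$. Both groups are perfect with Schur multiplier of order $2$, and the double cover of $A_m$ restricts to that of $A_{m-1}$. So restriction is an isomorphism for $i \leq 2$. The first claim follows from the long exact sequence. For the second, note that then $U^X=U \oplus Q(U)$.
\end{proof}

We will repeatedly use the following consequence of the Hochschild--Serre spectral sequence: if a normal subgroup has vanishing cohomology in a module in all degrees up to $n$, then so does the whole group.

\subsection{Minimal normal subgroups}

Now let $(G,G_0,G_1)$ be a good triple of degree $d>1$. Fix a minimal normal subgroup $D$ of $H$. Its orbits on $\Omega$ have a common size $m>1$. Let $\calB$ be the set of orbits, let $t \colonequals \#\calB=d/m$, and let $\Delta \in \calB$ be the orbit of $\omega$.

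\begin{lemma} \label{lem:minimal}
One of the following holds.
\begin{enumerate}[\upshape (a)]
\item The integer $m$ is a prime $r$, and $D$ is an elementary abelian $r$-group.
\item We have $m \geq 9$ and $D \simeq A_m^s$ for some $s$. Each orbit is moved by exactly one simple factor, which acts on it naturally.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D$ is abelian, then $m$ is a squarefree prime power and (a) holds. Otherwise $D=S^s$ with $S$ nonabelian simple, and $D$ induces a group $S^j$ on a given orbit. Choose a maximal subgroup $Y$ of $S^j$ containing a point stabilizer, of index $m_1 \mid m$. The action on the cosets of $Y$ is standard and has perfect image, so the image is $A_{m_1}$ with $m_1 \geq 5$. Since $6$ and $7$ are exceptional and $m_1$ is admissible, we have $m_1 \geq 9$. Thus $S \simeq A_{m_1}$ and $Y \simeq A_{m_1-1} \times S^{j-1}$.

Suppose that $m>m_1$. The same reasoning applied to the perfect group $Y$ gives a simple quotient $A_{m_2}$ of $Y$ with $m_1m_2 \mid m$. Then $m_2=m_1$ or $m_2=m_1-1$. The first is impossible because $m$ is squarefree. In the second case $\binom{m_1}{2}$ divides $d$, but this integer is exceptional because $A_{m_1}$ acts primitively on unordered pairs. Hence $m=m_1$. Then $Y$ is a point stabilizer of a faithful action, so $j=1$.
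\end{proof}

Let $\widetilde{D}$ be the preimage of $D$ in $G$, and let $G_2$ be the stabilizer in $G$ of the set $\Delta$.

\subsection{Abelian layers}

\begin{prop} \label{prop:abelian}
Suppose that $K \leq \Phi(G)$ and that Lemma~\textup{\ref{lem:minimal}(a)} holds. Then $G$ belongs to a good triple of degree $t$, which is very good if the given triple is.
\end{prop}

\begin{proof}
By Gasch\"utz's theorem $\widetilde{D}$ is nilpotent. Its Sylow $r$-subgroup $P$ is normal in $G$ and transitive on $\Delta$, so $G_2=PG_0$. Hence $PG_1 \trianglelefteq G_2$, and $G_2/PG_1$ is a quotient of $C$. Also $G_2$ acts on $\Delta$ through the normalizer $\AGL_1(\F_r)$ of a regular cyclic group. Let $Y$ be the kernel of
\[
G_2 \to (G_2/PG_1) \times \AGL_1(\F_r),
\]
and let $G_3 \colonequals \bigcap_{g \in G_2} gG_1g^{-1}$, a subgroup of $Y$.

We have $Y \leq PG_1 \cap G_0=(P \cap G_0)G_1$, so $Y/(Y \cap G_1)$ is an $r$-subgroup of $C$. As $Y$ is normal in $G_2$, it follows that $Y/G_3$ is an $r$-group, which is trivial when $r \nmid \#C$. Therefore $G_2/G_3$ is solvable, and the order of its commutator subgroup divides $\#[C,C]$ times a power of $r$. Since $r \nmid t$, the triple $(G,G_2,G_3)$ is good.

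In the very good case, $G_2/G_3$ embeds in $(G_2/PG_1) \times \AGL_1(\F_r)$. This group has abelian Sylow subgroups, and its order is prime to $t$ because $r-1$ divides $\varphi(d)$.
\end{proof}

\subsection{Alternating layers} \label{sec:altlayers}

For the rest of this section, suppose that $K \leq \Phi(G)$ and that Lemma~\ref{lem:minimal}(b) holds. Let $\pi$ be the set of primes dividing $m$. The group $K$ is nilpotent, so $K=K_\pi \times K_{\pi'}$. Let $R$ be the last term of the derived series of $\widetilde{D}$. It is a perfect normal subgroup of $G$ mapping onto $D$, with kernel $W \colonequals R \cap K$. The stabilizer in $D$ of any point of $\Omega$ is isomorphic to the perfect group $A_{m-1} \times A_m^{s-1}$.

\begin{lemma} \label{lem:pigroup}
The group $W$ is a $\pi$-group, and so is the image of $R \cap G_0$ in $C$.
\end{lemma}

\begin{proof}
\emph{Step 1: the chief factors.} Let $L$ be a chief factor of $G$ below $K$, of characteristic $\ell \nmid m$. The nilpotent normal subgroup $K$ acts trivially on $L$. By Clifford's theorem, $L$ is a semisimple $\F_\ell[D]$-module whose constituents are conjugate under $G$. We claim that each constituent is trivial or is the module $Q(\F_\ell)$ of one simple factor of $D$.

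Choose a normal series of $C$ with elementary abelian factors. Through \eqref{eqn:Kembeds} it gives a $G$-invariant filtration of $K$, each factor of which embeds in $\Ind_{G_0}^G U$ for some $C$-module $U$. By the Jordan--H\"older theorem and Mackey's formula, each constituent of $L$ is a composition factor of some $\Ind_{R_\alpha}^R U$. Here $\alpha \in \Omega$, and $U$ is now a simple $\F_\ell[R_\alpha]$-module on which the stabilizer $R_\alpha$ acts through a solvable group.

The normal $\ell$-subgroup $W_\ell$ acts trivially on $U$. If $W_{\ell'}$ acts nontrivially, then it has no nonzero fixed vector in $U$, and so none in the induced module. By coprimality it has none in any composition factor, which is impossible because $W$ acts trivially on $L$. So $W$ acts trivially on $U$. Since $R_\alpha/W$ is perfect, $U$ is trivial. The induced module is then the permutation module $\F_\ell \oplus Q(\F_\ell)$, and $Q(\F_\ell)$ is simple for $\ell \nmid m$. This proves the claim.

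By Lemma~\ref{lem:cohomology}, either $D$ acts trivially on $L$, or
\begin{equation} \label{eqn:Lvanish}
H^i(D,L)=0 \quad \text{for } i \leq 2.
\end{equation}

\emph{Step 2: $R$ centralizes $K/K_\pi$.} A group of automorphisms acting trivially on each factor of a normal series is nilpotent, and $R$ is perfect. So it is enough to show that $R$ acts trivially on each factor of a $G$-chief series from $K_\pi$ to $K$.

Suppose not, and let $L=K^+/K^-$ be the highest factor on which $R$ acts nontrivially. Then $R$ centralizes $K/K^+$, so its image $\overline{R}$ in $G/K^+$ is an extension of $D$ by a central subgroup $Z$, which acts trivially on $L$. By \eqref{eqn:Lvanish},
\[
H^i(D,H^j(Z,L))=H^i(D,L) \otimes H^j(Z,\F_\ell)=0 \quad \text{for } i \leq 2 \text{ and all } j.
\]
Hence $H^i(\overline{R},L)=0$ for $i \leq 2$, and so $H^2(G/K^+,L)=0$. Thus $L$ has a complement in $G/K^-$. This contradicts $K \leq \Phi(G)$.

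\emph{Step 3: the central part.} By Step 2, the perfect group $R/W_\pi$ is a central extension of $D$ by $W_{\pi'}$, so the associated map $H_2(D,\Z) \to W_{\pi'}$ is surjective. The map $H_2(D_\omega,\Z) \to H_2(D,\Z)$ is also surjective, as in the proof of Lemma~\ref{lem:cohomology}. By the five-term exact sequence, the preimage $(R \cap G_0)/W_\pi$ of $D_\omega$ is perfect.

Since $C$ is solvable, $R \cap G_0$ and $W_\pi$ therefore have the same image in $C$, which is a $\pi$-group. In particular $W_{\pi'} \leq G_1$. As $W_{\pi'}$ is normal in $G$, it is trivial.
\end{proof}

We now put coordinates on $\Omega$. Let $\{D_j\}_{j \in I}$ be the simple factors of $D$; the group $H$ permutes $I$ transitively. Let $X_j$ be the set of the $m$ subgroups of index $m$ in $D_j$, so that $H$ acts by conjugation on $X \colonequals \bigsqcup_j X_j$. Map $\calB \to I$ by sending an orbit to the factor that moves it, and write $\calB_j$ for the fibers. A point of $\Omega$ is determined by its orbit together with its stabilizer in the corresponding factor, so
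\begin{equation} \label{eqn:Omega}
\Omega \simeq X \times_I \calB
\end{equation}
as $H$-sets. In particular, an element of $H$ that preserves each orbit in $\calB$ and acts evenly on it belongs to $D$.

Put $\Hbar \colonequals H/D$. The action on $X$ gives a homomorphism $H \to S_m \wr S_s$ carrying $D$ isomorphically onto $A_m^s$. Therefore
\begin{equation} \label{eqn:Hfiber}
H \simeq \Hbar \times_{C_2 \wr S_s} (S_m \wr S_s).
\end{equation}

An \defi{$I$-graded module} is a finite $\Hbar$-module $M=\bigoplus_{j \in I} M_j$ with $hM_j=M_{h(j)}$ for all $h$ and $j$. For such a module, put $M^X \colonequals \bigoplus_j M_j^{X_j}$. Summation over each $X_j$ gives an exact sequence of $H$-modules
\begin{equation} \label{eqn:trace}
0 \to M^X_0 \to M^X \xrightarrow{\ \Tr\ } M \to 0,
\end{equation}
and hence a surjection $M^X \rtimes H \to M \rtimes \Hbar$.

\begin{prop} \label{prop:alternating}
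There exist
\begin{enumerate}[\upshape (i)]
\item an $I$-graded module $M$,
\item a good triple $(G^*,G_0^*,G_1^*)$ of degree $t$,
\item a homomorphism $G^* \to M \rtimes \Hbar$ whose projection to $\Hbar$ is surjective, and
\item a homomorphism $G^* \times_{M \rtimes \Hbar} (M^X \rtimes H) \to G$ compatible with the projections to $H$.
\end{enumerate}
If the given triple is very good, then so is the new one, and $M=0$.
\end{prop}

\begin{proof}
\emph{A monomial representation.} Let $A$ be the largest abelian $\pi$-quotient of $C$. Since the triple is good, the kernel of $C \to A$ is a $\pi'$-group. Inducing $G_0 \to A$ gives a homomorphism
\[
\psi \colon G \to A^\Omega \rtimes H
\]
lifting $G \to H$. By \eqref{eqn:Kembeds}, $\ker \psi=K_{\pi'}$, so $\psi$ is injective on $R$ by Lemma~\ref{lem:pigroup}. Put $N \colonequals \psi(K)=\psi(G) \cap A^\Omega$.

Let $V \colonequals A^{\calB}=\bigoplus_j V_j$, where $V_j \colonequals A^{\calB_j}$. By \eqref{eqn:Omega} we have $A^\Omega=V^X$. Let $\iota \colon V \to V^X$ be the inclusion of the functions that are constant on each $X_j$. Let $M_j \leq V_j$ be generated by the differences $v(x)-v(x')$ with $v \in N$ and $x,x' \in X_j$. Then $M \colonequals \bigoplus_j M_j$ is an $I$-graded module, and
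\[
N \leq E \colonequals M^X+\iota(V).
\]
The image of $\psi(G)$ in $(V^X/E) \rtimes H$ is a complement to $V^X/E$. Now $V^X/E=\bigoplus_j Q(V_j/M_j)$, so $H^1(H,V^X/E)=0$ by Lemma~\ref{lem:cohomology}. After conjugating $\psi$ by an element of $V^X$, which does not change $N$, we may therefore assume that $\psi(G) \leq E \rtimes H$.

\emph{The image of $R$.} Clearly $[E,D] \leq M_0^X$, and we claim that $[N,D]=M_0^X$. Let $v \in N$, and let $x,x',y,y',z,z' \in X_j$ be distinct. Put $g \colonequals (x\ x')(y\ y')$ and $h \colonequals (x\ z\ z')$ in $D_j$. Then $(h-1)(g-1)v$ is supported at two points of $X_j$, where its values are $\pm(v(x)-v(x'))$. These elements and their $D$-conjugates generate $M_0^X$, which proves the claim.

Since $R$ is normal in $G$, we get $M_0^X=[N,\psi(R)] \leq \psi(R)$. The quotient $\psi(R)/M_0^X$ is a perfect subgroup of $(E/M_0^X) \times D$ projecting onto $D$. Hence $\psi(R)=M_0^X \rtimes D$.

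Put $\Ebar \colonequals E/M_0^X$. We have shown that $\psi$ maps $R$ isomorphically onto the kernel of $E \rtimes H \to \Ebar \rtimes \Hbar$. Thus
\begin{equation} \label{eqn:Gfiber}
G \simeq (G/R) \times_{\Ebar \rtimes \Hbar} (E \rtimes H).
\end{equation}
The formula $(\Tr a,b) \mapsto a+\iota(b)$ defines a surjection of $\Hbar$-modules $M \oplus V \to \Ebar$. Set
\[
G^* \colonequals (G/R) \times_{\Ebar \rtimes \Hbar} \bigl((M \oplus V) \rtimes \Hbar\bigr).
\]
Forgetting $V$ in the second factor gives the map in (iii). The source of the map in (iv) is then
\[
(G/R) \times_{\Ebar \rtimes \Hbar} \bigl((M^X \oplus V) \rtimes H\bigr),
\]
and it maps to \eqref{eqn:Gfiber} by $(a,b) \mapsto a+\iota(b)$.

\emph{The new triple.} Let $G_0^*$ be the stabilizer in $G^*$ of $\Delta \in \calB$, which has index $t$. We have $G_2=RG_0$, so $RG_1 \trianglelefteq G_2$ and $G_2/RG_1$ is a quotient of $C$. Let $G_1^*$ be the kernel of the homomorphism
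\begin{equation} \label{eqn:newcoeffs}
G_0^* \to (G_2/RG_1) \times A \times A \times \{\pm 1\}.
\end{equation}
Here the first map factors through $G_2/R$, the next two are the $\Delta$-coordinates of the components in $M$ and $V$, and the last is the sign of the action on $\Delta$.

Consider an element lying in every conjugate of $G_1^*$. Its image in $\Hbar$ is trivial, by the remark after \eqref{eqn:Omega}, and then its components in $M$ and $V$ vanish. Its component in $G/R$ is therefore represented by some $z \in \ker \psi=K_{\pi'}$. Every conjugate of $z$ lies in $RG_1 \cap G_0=(R \cap G_0)G_1$. By Lemma~\ref{lem:pigroup} this group has a $\pi$-group as its image in $C$. So every conjugate of $z$ lies in $G_1$, and $z=1$.

Thus $(G^*,G_0^*,G_1^*)$ is a triple, and it is good by \eqref{eqn:newcoeffs}. In the very good case $A$ is trivial, so $M=0$. Moreover $d$ is odd, because $d>2$ is prime to $\varphi(d)$. So \eqref{eqn:newcoeffs} shows that the new triple is very good.
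\end{proof}

\begin{example} \label{exm:nonsplit}
Let $m \geq 11$ and $t \equiv 1 \pmod{m}$ be primes, and let $H \colonequals A_m \wr \AGL_1(\F_t)$ act on $mt$ points. Take $M \colonequals \F_m^t$. By Shapiro's lemma, a surjection $\F_t^\times \to \F_m$ gives a cocycle $c \colon H \to M$ with nonzero class. The group
\[
G \colonequals \{(a,h) \in M^X \rtimes H : \Tr a=c(h)\}
\]
is an extension of $H$ by $M_0^X$. It does not split. Indeed, the map $H^1(H,M^X) \to H^1(H,M)$ is corestriction from $\Hom(H_\omega,\F_m)$ to $\Hom(H_\Delta,\F_m)$, and this is zero because restriction is bijective and the index is $m$. For any prime $p \equiv 1 \pmod{m}$, the group $G$ is a quotient of the transitive group $\F_p^{mt} \rtimes G$ of degree $pmt$.
\end{example}

\section{Embedding problems with alternating kernel} \label{sec:embedding}

In this section we supply the arithmetic needed for Proposition~\ref{prop:alternating}. We keep the notation $H$, $D$, $\Hbar$, and $X \to I$ of \S\,\ref{sec:altlayers}. For a field $k$, write $\Gal_k$ for its absolute Galois group.

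\subsection{A rational function}

\begin{lemma} \label{lem:pencil}
For each $m \geq 9$ there is a map $f \colon \PP^1 \to \PP^1$ of degree $m$, defined over $\Q$, such that:
\begin{enumerate}[\upshape (i)]
\item the geometric monodromy group of $f$ is $S_m$;
\item the points with odd local monodromy are exactly $0$ and $\infty$;
\item every geometric fiber contains an unramified point; and
\item the fiber over $0$ contains an unramified rational point.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m$ odd, take
\[
f(x) \colonequals x^{m-1}\,\frac{(m-2)x-m}{(m-2)-mx}.
\]
The numerator of $f'/f$ is a nonzero multiple of $(x-1)^2$. So the local monodromy is an $(m-1)$-cycle over each of $0$ and $\infty$, a $3$-cycle over $1$, and trivial elsewhere. This gives (ii)--(iv).

For $m$ even, put $n \colonequals m-2$ and
\[
\beta_1 \colonequals 1-n, \qquad \beta_2 \colonequals n(n-1)/2, \qquad \beta_3 \colonequals \beta_2+1, \qquad b_i \colonequals 1-1/\beta_i.
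\]
The $b_i$ are distinct and differ from $0$ and $1$. Let
\[
g(x) \colonequals \frac{x^n(x-b_1)(x-b_2)}{x-b_3}.
\]
The numerator of $g'/g$ is a cubic. It has a zero of order exactly $2$ at $x=1$, because $n+\beta_1^i+\beta_2^i-\beta_3^i$ vanishes for $i=1,2$ and is negative for $i=3$. Let $\xi \in \Q$ be its other zero.

The local monodromy of $g$ is an $(m-2)$-cycle over $0$ and an $(m-1)$-cycle over $\infty$. The remaining ramification points are $1$ and $\xi$, with indices $3$ and $2$, and they do not lie over $0$ or $\infty$. So the points with odd local monodromy are $0$ and $g(\xi)$, and $f \colonequals g/(g-g(\xi))$ satisfies (ii)--(iv).

In both cases the monodromy group is transitive and contains an $(m-1)$-cycle, so it is primitive. It also contains a $3$-cycle and an odd permutation, so it is $S_m$.
\end{proof}

By (ii), there is $\kappa \in \Q^\times$ such that the discriminant of an unramified fiber $f^{-1}(u)$ is $\kappa u$ up to squares.

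\subsection{Lifting with local conditions}

Part (a) below is a form of the GAR-property of $A_m$, and the twisting argument is Matzat's \cite[Chapter~IV]{MM}. Part (b) is the reason for our choice of $f$.

\begin{prop} \label{prop:lift}
Let $k$ be a field of characteristic $0$, and let $\rhobar \colon \Gal_k \to \Hbar$ be surjective.
\begin{enumerate}[\upshape (a)]
\item Over $k(y) \colonequals k(y_1,\dots,y_s)$, the map $\rhobar$ lifts to a homomorphism $\Gal_{k(y)} \to H$ sending $\Gal_{k^{\al}(y)}$ onto $D$.
\item Suppose that $k$ is a number field, and let $\Sigma$ be a finite set of places containing the infinite ones. Then $\rhobar$ lifts to a surjection $\rho \colon \Gal_k \to H$ such that each place $v$ satisfies one of the following:
\begin{enumerate}[\upshape (1)]
\item the map $X \to I$ has a $\Gal_{k_v}$-equivariant section;
\item $v \notin \Sigma$, and the inertia group at $v$ fixes a point of each $X_j$.
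\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
An orientation of a finite set is an ordering up to even permutations. The orientations of the sets $X_j$ form a double cover $\widetilde{I} \to I$ on which $\Hbar$ acts. Through $\rhobar$, the set $I$ corresponds to a field $k_1$ of degree $s$ over $k$, and $\widetilde{I}$ corresponds to an algebra $k_1[w]/(w^2-\delta)$ with $\delta \in k_1^\times$.

Over any extension of $k$, suppose we are given a Galois set $X' \to I$ with fibers of size $m$ whose cover of orientations is isomorphic to $\widetilde{I}$ over $I$. Choose orientation-preserving bijections $X'_j \to X_j$ and transport the Galois action to $X$. By \eqref{eqn:Hfiber}, this defines a lift of $\rhobar$ to $H$.

Let $\theta_1,\dots,\theta_s$ be a basis of $k_1$ over $k$, and put
\[
Y \colonequals \textstyle\sum_i y_i\theta_i, \qquad u \colonequals \kappa\delta Y^2 \in k_1(y).
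\]
The fiber $f^{-1}(u)$ has discriminant $\delta$ up to squares. Its geometric points over $k(y)$ thus form a suitable set $X'$. The $s$ conjugates $Y_j$ of $Y$ are linearly independent linear forms in the $y_i$, so they are algebraically independent. By Lemma~\ref{lem:pencil}(i) and (ii), the Galois group of $X'_j$ over $k^{\al}(Y_j)$ is $A_m$. Hence the geometric monodromy group is $A_m^s=D$, which proves (a).

For (b), we specialize $y$ to a point of $k^s$. We are free to enlarge $\Sigma$. So we may assume that $k_1$ is unramified outside $\Sigma$. By Lemma~\ref{lem:pencil}(iii), we may also assume that $f$ extends to a finite morphism over the ring of $\Sigma$-integers whose \'etale locus surjects onto $\PP^1$. If $v \notin \Sigma$, then each conjugate of $u$ lies in the maximal unramified extension of $k_v$. By Hensel's lemma it has a preimage under $f$ over the same field. Thus (2) holds for every specialization with unramified fiber.

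If $v \in \Sigma$ and $y$ is $v$-adically close to $0$, then $u$ is close to $0$ at each place of $k_1$ above $v$. By Lemma~\ref{lem:pencil}(iv) and the implicit function theorem, $f^{-1}(u)$ has a point over $k_1 \otimes_k k_v$. This is (1).

Finally, the specialized lift is defined and surjective for all $y$ outside a thin subset of $k^s$. The complement of a thin set is dense in $\prod_{v \in \Sigma} k_v^s$, by \cite[Theorem~3.5.3]{Serre} and weak approximation.
\end{proof}

\subsection{Corestriction}

\begin{prop} \label{prop:cores}
Let $k$ be a number field and $M$ an $I$-graded module. Let $(c,\rhobar) \colon \Gal_k \to M \rtimes \Hbar$ be a continuous homomorphism with $\rhobar$ surjective. Then it lifts to a homomorphism $(a,\rho) \colon \Gal_k \to M^X \rtimes H$ with $\rho$ surjective.
\end{prop}

\begin{proof}
Choose $\rho$ by Proposition~\ref{prop:lift}(b), with $\Sigma$ containing every place where $(c,\rhobar)$ is ramified. Then \eqref{eqn:trace} is a sequence of $\Gal_k$-modules. It suffices to show that the image of $[c]$ in $H^2(k,M_0^X)$ is zero. For then $[c]$ lifts to $H^1(k,M^X)$, and after adjusting by a coboundary we obtain a cocycle $a$ with $\Tr a=c$.

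We first work locally. At a place satisfying (1), the sequence \eqref{eqn:trace} splits over $k_v$. At a place satisfying (2), the module $M$ and the cocycle $c$ are unramified, and the inertia invariants of $M^X$ surject onto $M$. The Galois group of the residue field has cohomological dimension $1$, so the class of $c$ lifts over $k_v$. Hence the obstruction lies in the group $\Sha^2(k,M_0^X)$ of everywhere locally trivial classes.

Let $n \colonequals \#M$, and write $^\vee$ for $\Hom(-,\mu_n)$. By Poitou--Tate duality \cite[Theorem~8.6.7]{NSW}, the group $\Sha^2(k,M_0^X)$ is dual to $\Sha^1(k,P)$, where
\[
P \colonequals (M_0^X)^\vee=\textstyle\bigoplus_j Q(M_j^\vee).
\]
Let $\Gamma$ be the image of $\Gal_k$ in $H \times \Aut(\mu_n)$, and let $k'$ be the corresponding field. A class in $\Sha^1(k,P)$ restricts over $k'$ to a homomorphism that is locally trivial everywhere, and so is zero by the Chebotarev density theorem. Thus $\Sha^1(k,P) \leq H^1(\Gamma,P)$.

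Since $D$ is perfect and $\Aut(\mu_n)$ is abelian, $\Gamma$ contains $D \times 1$ as a normal subgroup. By Lemma~\ref{lem:cohomology}, $H^0(D,P)=H^1(D,P)=0$. So $H^1(\Gamma,P)=0$, and the obstruction vanishes.
\end{proof}

\section{The inverse Galois problem in admissible degrees} \label{sec:IGP}

\subsection{Application to the IGP}

Call a finite group \defi{regular} if it is the Galois group of an extension of $\Q(T_1,\dots,T_n)$, for some $n$, that is regular over $\Q$. One may then take $n=1$ \cite[\S\,16.2]{FJ}. Both this property and that of being a Galois group over a given field pass to quotients. We use two known theorems, in which a finite group $U$ acts on a finite group $N$.
\begin{itemize}
\item If $U$ is a Galois group over a number field $k$ and $N$ is nilpotent, then $N \rtimes U$ is a Galois group over $k$. This is Shafarevich's theorem \cite[Theorem~9.6.6]{NSW}.
\item If $U$ is regular and $N$ is abelian, then $N \rtimes U$ is regular \cite[\S\,16.4]{FJ}.
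\end{itemize}

\begin{theorem} \label{thm:triples}
Let $(G,G_0,G_1)$ be a triple.
\begin{enumerate}[\upshape (a)]
\item If it is good, then $G$ is a Galois group over every number field $k$.
\item If it is very good, then $G$ is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the degree $d$, and for fixed $d$ on $\#G$. If $K \not\leq \Phi(G)$, then Lemma~\ref{lem:supplement} and the two theorems above reduce both parts to a smaller group of the same degree. So assume that $K \leq \Phi(G)$. Then a homomorphism to $G$ is surjective as soon as its projection to $H$ is. If $d=1$, then $G=K=\Phi(G)$ is trivial.

Let $d>1$, and choose $D$ as in Lemma~\ref{lem:minimal}. If $D$ is abelian, then Proposition~\ref{prop:abelian} lowers the degree. Otherwise take $G^*$ and $M$ from Proposition~\ref{prop:alternating}. The induction hypothesis applies to $G^*$, since its triple has degree $t<d$.

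For (a), choose a surjection $\rho^* \colon \Gal_k \to G^*$. It induces $(c,\rhobar) \colon \Gal_k \to M \rtimes \Hbar$ with $\rhobar$ surjective. Lift this to $(a,\rho)$ by Proposition~\ref{prop:cores}. Together these maps give
\[
\Gal_k \to G^* \times_{M \rtimes \Hbar} (M^X \rtimes H) \to G.
\]
The projection of this composite to $H$ is the surjection $\rho$, so the composite is surjective.

For (b), we have $M=0$. Take $k=\Q(T_1,\dots,T_n)$ and a homomorphism $\rho^* \colon \Gal_k \to G^*$ that remains surjective over $\Q^{\al}(T_1,\dots,T_n)$. Proposition~\ref{prop:lift}(a) gives
\[
\Gal_{k(y)} \to G^* \times_{\Hbar} H \to G.
\]
Over $\Q^{\al}(T_1,\dots,T_n,y)$, the image in $H$ contains $D$ and surjects onto $\Hbar$. So the map to $G$ is surjective over that field, and $G$ is regular.
\end{proof}

Taking $G_1=G_0$ proves the first assertions of Theorems~\ref{thm:main} and~\ref{thm:regular}. A primitive element for the fixed field of $G_0$ then gives a polynomial of degree $d$ with the required action on its roots.

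\begin{remark}
Taking $C$ cyclic in Theorem~\ref{thm:triples}(a), we also realize every finite group having a faithful complex representation induced from a linear character of a subgroup of admissible index.
\end{remark}

\subsection{Counting the degrees}

\begin{lemma} \label{lem:exceptional}
The number of odd exceptional integers up to $x$ is $O(x^{1/2})$. Consequently, the sum of the reciprocals of those exceeding $z$ is $O(z^{-1/2})$.
\end{lemma}

\begin{proof}
Cameron--Neumann--Teague \cite{CNT} proved that the number of $n \leq x$ admitting a primitive group of degree $n$ other than $A_n$ and $S_n$ is $2\pi(x)+O(x^{1/2})$, where $\pi(x)$ counts the primes up to $x$. The integers $p$ and $p+1$, for primes $p \geq 5$, account for $2\pi(x)+O(1)$ of these. So only $O(x^{1/2})$ of them are odd and composite.

By the classification of transitive groups of prime degree \cite[\S\,2]{JZ}, an exceptional prime is $11$, $23$, or of the form $(q^n-1)/(q-1)$ with $q$ a prime power. For $n=2$, the number $q$ must be a power of $2$. For $n \geq 3$, we have $q \leq x^{1/(n-1)}$ and $n=O(\log x)$. This gives $O(x^{1/2})$ primes. The last assertion follows by partial summation.
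\end{proof}

\begin{prop} \label{prop:density}
Let $z \geq 5$. Among the integers with no prime factor up to $z$, those that are not admissible have upper relative density $O(z^{-1/2})$.
\end{prop}

\begin{proof}
Put $\eta \colonequals \prod_{p \leq z}(1-1/p)$. An integer with no prime factor up to $z$ that is not admissible has a divisor $b>z$ that is either odd and exceptional or the square of a prime. For each such $b$, the number of its multiples up to $x$ with no prime factor up to $z$ is at most $\eta x/b+O_z(1)$. Summing over $b \leq x$ and using Lemma~\ref{lem:exceptional} gives $O(\eta xz^{-1/2})+O_z(x^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Combine Theorem~\ref{thm:triples}(a) with Proposition~\ref{prop:density} for one sufficiently large $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:regular}}]
By Theorem~\ref{thm:triples}(b), only the count remains. Erd\H{o}s \cite{Erdos} proved that the number of $d \leq x$ with $\gcd(d,\varphi(d))=1$ is $(e^{-\gamma}+o(1))\,x/\log\log\log x$. Such integers are squarefree, and they are odd apart from $d=2$. We show that only $o(x/\log\log\log x)$ of them fail to be admissible.

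Put $z \colonequals (\log\log\log x)^3$. By Lemma~\ref{lem:exceptional}, the number of $d \leq x$ with an odd exceptional divisor exceeding $z$ is $O(xz^{-1/2})$, which is small enough. For large $x$, any other $d$ in question has an odd prime factor $r \leq z$, and then it has no prime factor congruent to $1$ modulo $r$. By Brun's sieve \cite[Theorem~2.2]{HR} and the Siegel--Walfisz theorem, the number of these $d$ is
\[
\ll \sum_{r \leq z} x \prod_{\substack{p \leq x \\ p \equiv 1 \bmod r}} \Bigl(1-\frac1p\Bigr) \ll xz\exp\Bigl(-\frac{\log\log x}{2z}\Bigr)=o\Bigl(\frac{x}{\log\log\log x}\Bigr). \qedhere
\]
\end{proof}

\begin{remark}
We have not proved that the regular IGP holds in a positive proportion of degrees. When a prime $r$ divides both $d$ and $\varphi(d)$, the coefficient groups produced by Proposition~\ref{prop:abelian} can have nonabelian Sylow $r$-subgroups, and the module $M$ can be nonzero. Our treatment of these two features, by Shafarevich's theorem and by Poitou--Tate duality, is specific to number fields.
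\end{remark}

\begin{thebibliography}{HJL+26}

\bibitem[vB+24]{17T7}
Raymond van Bommel, Edgar Costa, Noam D.~Elkies, Timo Keller, Sam Schiavone, and John Voight, \emph{The constructive inverse Galois problem via Hilbert modular forms: realizing the transitive group 17T7}, arXiv preprint, 2024.

\bibitem[CNT82]{CNT}
Peter J.~Cameron, Peter M.~Neumann, and David N.~Teague, \emph{On the degrees of primitive permutation groups}, Math.~Z.\ \textbf{180} (1982), no.~2, 141--149.

\bibitem[Dem26]{Demeio}
Julian L.~Demeio, \emph{Solvable descent and the Grunwald problem for solvable groups}, preprint, 2026, \texttt{arXiv:2604.18099}.

\bibitem[Den95]{Dentzer}
Ralf Dentzer, \emph{On geometric embedding problems and semiabelian groups}, Manuscripta Math.\ \textbf{86} (1995), 199--216.

\bibitem[DM96]{DM}
John D.~Dixon and Brian Mortimer, \emph{Permutation groups}, Grad.\ Texts in Math., vol.~163, Springer, New York, 1996.

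\bibitem[Erd48]{Erdos}
Paul Erd\H{o}s, \emph{Some asymptotic formulas in number theory}, J.~Indian Math.\ Soc.\ (N.S.) \textbf{12} (1948), 75--78.

\bibitem[FJ08]{FJ}
Michael D.~Fried and Moshe Jarden, \emph{Field arithmetic}, 3rd ed., Ergeb.\ Math.\ Grenzgeb.\ (3), vol.~11, Springer, Berlin, 2008.

\bibitem[HR74]{HR}
Heini Halberstam and Hans-Egon Richert, \emph{Sieve methods}, Academic Press, London, 1974.

\bibitem[HW20]{HW}
Yonatan Harpaz and Olivier Wittenberg, \emph{Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse}, J.~Amer.\ Math.\ Soc.\ \textbf{33} (2020), 775--805.

\bibitem[HJL+26]{M23}
Xiaoyu Huang, Blake Jackson, Kyu-Hwan Lee, Bjorn Poonen, Rachel Pries, and Shaowu Zhang, \emph{The Mathieu group $M_{23}$ is a Galois group over $\Q$}, preprint, 2026, \texttt{arXiv:2608.08538}.

\bibitem[Hup67]{Huppert}
Bertram Huppert, \emph{Endliche Gruppen I}, Grundlehren Math.\ Wiss., vol.~134, Springer, Berlin, 1967.

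\bibitem[JZ20]{JZ}
Gareth A.~Jones and Alexander K.~Zvonkin, \emph{Primes in geometric series and finite permutation groups}, preprint, 2020, \texttt{arXiv:2010.08023}.

\bibitem[KM01]{KM}
J\"urgen Kl\"uners and Gunter Malle, \emph{A database for field extensions of the rationals}, LMS J.~Comput.\ Math.\ \textbf{4} (2001), 182--196.

\bibitem[MM99]{MM}
Gunter Malle and B.~Heinrich Matzat, \emph{Inverse Galois theory}, Springer Monogr.\ Math., Springer, Berlin, 1999.

\bibitem[NSW08]{NSW}
J\"urgen Neukirch, Alexander Schmidt, and Kay Wingberg, \emph{Cohomology of number fields}, 2nd ed., Grundlehren Math.\ Wiss., vol.~323, Springer, Berlin, 2008.

\bibitem[Ser08]{Serre}
Jean-Pierre Serre, \emph{Topics in Galois theory}, 2nd ed., Res.\ Notes Math., vol.~1, A K Peters, Wellesley, MA, 2008.

\end{thebibliography}

\end{document}
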